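\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\To}{\longrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\Dol}{\mathrm{Dol}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
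\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ob}{ob}

\title{Normal cones of moduli of sheaves and Higgs bundles on Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For any closed immersion of complex projective schemes $Y\subset X$, we identify the deformation to the normal cone of the moduli stacks of sheaves with the flat closure of the general fibre in the moduli stack of sheaves on the deformation to the normal cone. In particular, Zhao's injective comparison morphism is always a locally closed immersion, and it is an open immersion exactly where its target is flat. For a smooth Lagrangian $Y$ in a symplectic variety of any dimension, we prove this flatness along the whole moduli space of semistable Higgs bundles with vanishing Chern classes, twisted by $K_Y^{1/2}$. The resulting higher dimensional Donagi--Ein--Lazarsfeld degeneration is even locally trivial.
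\end{abstract}
\maketitle

\section{Introduction}
Let $Y$ be a closed subscheme, with ideal $I$, of a complex projective scheme $X$. The deformation to the normal cone \cite[Section 5.1]{Ful} is the flat family
\[
D=D_{Y/X}:=\Spec_X\Bigl(\bigoplus_{n\in\mathbb Z}I^nt^{-n}\Bigr)\To\A=\Spec\C[t],
\]
where $I^n=\cO_X$ for $n\le0$. It degenerates $X$ to the normal cone of $Y$.

Two degenerations of the moduli space $\cM_X$ of semistable sheaves arise from it: the relative moduli space $\cM_D$ of properly supported sheaves on the fibres of $D$, and the deformation $D_{\cM_Y/\cM_X}$. When $X$ and $Y$ are smooth and all semistable sheaves are stable, Zhao \cite[Theorem 1]{Zhao} constructed a morphism
\begin{equation}\label{eq:zhao}
\psi:D_{\cM_Y/\cM_X}\To\cM_D
\end{equation}
and proved that it is injective on points. Zariski's main theorem then makes it an open immersion over an open set $U$, provided $U$ and $\psi^{-1}(U)$ are varieties and $U$ is normal.

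Our first result determines $\psi$ scheme-theoretically, with no smoothness, reducedness or normality assumption. Write $\fM_X$, $\fM_Y$ and $\fM_D$ for the (relative) moduli stacks of all properly supported coherent sheaves.

\begin{theorem}[Theorems \ref{thm:stack}, \ref{thm:coarse}]\label{main1}
Let $Y\subset X$ be any closed immersion of projective schemes.
\begin{enumerate}
\item There is a canonical closed immersion
\[
\Psi:D_{\fM_Y/\fM_X}\To\fM_D
\]
onto the scheme-theoretic closure of $\fM_X\times\C^*$. The largest open substack over which $\Psi$ is an isomorphism is the flat locus of $\fM_D\to\A$.
\item Suppose that all sheaves in $\cM_X$ are stable. Then $\psi$ is a locally closed immersion. Its image is the scheme-theoretic closure of $\cM_X\times\C^*$ in the open set of sheaves with stable push-forward to $X$. It is an open immersion near a point $x$ if and only if $\cM_D\to\A$ is flat at $\psi(x)$.
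\end{enumerate}
\end{theorem}

The proof rests on one observation: the same coherent sheaf supplies the equations of $\fM_Y$ in $\fM_X$ and the coordinates of $\fM_D$ over $\fM_X\times\A$. Theorem \ref{thm:coarse} also treats moduli spaces with strictly semistable points.

Whether the two operations commute exactly is therefore a question of flatness. The motivating case goes back to Donagi--Ein--Lazarsfeld \cite{DEL}. For a curve on a K3 surface, they showed that $\cM_D$ degenerates the Beauville--Mukai system to the Hitchin system. For curves on K3 or abelian surfaces this family is smooth in the coprime case \cite{dCMS}, which is how the open immersion in \cite[Corollary 1]{Zhao} is obtained. Singular cases are treated by Felisetti--Mauri \cite[Appendix]{FM}.

Both \cite{DEL} and \cite{Zhao} point to the higher dimensional analogue, where $X$ is holomorphic symplectic and $Y$ is a smooth Lagrangian. The special fibre of $\cM_D$ then parametrizes Higgs sheaves on $Y$. It can be singular and reducible, and it is not clear that a given Higgs bundle deforms to $X$ at all.

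Call a class $c\in H^2(Y,\Q)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
c=\tfrac12c_1(K_Y)+\kappa\,c_1(M|_Y)
\end{equation}
for some $\kappa\in\Q$ and some line bundle $M$ on the formal completion of $X$ along $Y$. The class $\frac12c_1(K_Y)$ is always admissible, whether or not $K_Y$ has a square root. The class $0$ is admissible if $c_1(K_Y)$ comes from a $\Q$-divisor on $X$. Every rational divisor class is admissible if $Y$ has Picard number one, for example if $Y$ is a curve.

Let $\cM_\Dol(r,c)$ be the moduli space of semistable Higgs sheaves on $Y$ with Chern character $re^c$, where $r>0$. For $c=0$ this is Simpson's Dolbeault moduli space. Let $\fM_D(r,c)\subset\fM_D$ be the open substack consisting of these Higgs sheaves over $t=0$, and of all semistable sheaves with the same Hilbert polynomial over $t\ne0$. Its moduli space is $\cM_D(r,c)$.

\begin{theorem}[Theorem \ref{thm:lag}]\label{main2}
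Let $Y$ be a smooth connected Lagrangian in a smooth projective holomorphic symplectic variety $X$. For every rank $r$ and every admissible class $c$:
\begin{enumerate}
\item $\fM_D(r,c)$ is flat over $\A$, and $\Psi$ identifies it with an open substack of $D_{\fM_Y/\fM_X}$;
\item $\cM_D(r,c)\to\A$ is flat and, analytically locally on the source, a product.
\end{enumerate}
In particular, \eqref{eq:zhao} is an open immersion for the class $re^c$.
\end{theorem}

Part (1) covers the entire relative moduli stack. This includes the Higgs bundles with unstable underlying bundle, which \eqref{eq:zhao} misses even for curves. Part (2) has the following consequence.

\begin{coro}[Proposition \ref{prop:top}]\label{maincor}
Every analytic germ of $\cM_\Dol(r,c)$ occurs on $\cM_X$, and $\cM_\Dol(r,c)$ is homeomorphic to a Euclidean open subset of $\cM_X$. In particular, if some admissible class is integral, the $\mathrm{GL}_r$ character variety of $\pi_1(Y)$ is homeomorphic to an open subset of a moduli space of semistable sheaves on $X$.
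\end{coro}

In rank one, Theorem \ref{main2} is close to the unobstructedness results of Voisin \cite{Voi} and Donagi--Markman \cite[Section 8]{DM}. Mladenov \cite{Mla} proved that the derived endomorphism algebra of $K_Y^{1/2}$ on $X$ is formal, and Bottini--Carini \cite{BoC} use formality to describe $\cM_X$ near direct sums of a line bundle on $Y$. These two results concern points with zero Higgs field. Relative shifted symplectic forms on stacks such as $\fM_D$ are constructed by Huynh \cite{Huy}.

To prove Theorem \ref{main2} we quantize with a second parameter $\lambda$, so that Higgs bundles become twisted $\lambda$-connections. The obstructions to deforming in the $t$ direction vanish once $\lambda$ is inverted, and Hodge theory shows that they lie in a module without $\lambda$-torsion. The idea of quantizing, inverting the parameter and specializing by Hodge theory appears in \cite{Mla}. Our quantization is an elementary variant of those of Kashiwara \cite{Kas} and D'Agnolo--Schapira \cite{DS}; see \cite{BGKP,BaC} for the role of $K_Y^{1/2}$ in the algebraic setting. The Hodge-theoretic step follows Goldman--Millson \cite{GM} and Simpson's proof of the local triviality of the Hodge moduli space \cite{Sim97}.

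\subsection*{An example: products of elliptic fibres}
Theorem \ref{main2} does not extend to arbitrary Chern characters. Let $C$ be a smooth fibre of a non-isotrivial projective elliptic K3 surface $S$, and take $Y=C\times C\subset X=S\times S$. In Proposition \ref{prop:ex} we find two polystable Higgs bundles on $Y$ outside the image of $\Psi$. The first has Chern character $e^c$, with $c$ not admissible. The second has $c_1=0$, which is admissible, but $\ch_2\neq0$. So neither condition on the Chern character can be dropped.

\subsection*{Notation and convention}
We work over $\C$. We write $\cR=\bigoplus_nI^nt^{-n}$, and $q:D\to X\times\A$ for the structure map, which is affine. The stacks $\fM_X,\fM_Y,\fM_D$ parametrize flat families of finitely presented sheaves with proper support. They are algebraic and locally of finite type \cite{Lie}. Stability is Gieseker stability for a fixed ample bundle $\cO(1)$ on $X$ and its pull-backs. The \emph{torsion} of a $\C[t]$-module is the submodule of elements killed by a power of $t$.

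\section{Rees algebras and moduli stacks}\label{sec:stack}
In this section we construct $\Psi$ and compute its image. We use the following representability theorem of Grothendieck.

\begin{lemma}[{\cite[7.7.8, 7.7.9]{EGA}}]\label{lem:hom}
Let $T$ be a scheme of finite type, and let $F,G$ be coherent sheaves on $X\times T$ with $F$ flat over $T$. There is a coherent sheaf $Q$ on $T$ with $\Gamma(\cO_{T'})$-linear isomorphisms
\[
\Hom(G_{T'},F_{T'})\cong\Hom(Q_{T'},\cO_{T'}),
\]
functorial in $T'\to T$. In particular, the vanishing of a given map $G\to F$ is represented by the closed subscheme of $T$ whose ideal is the image of the corresponding map $Q\to\cO_T$.
\end{lemma}

Let $T\to\fM_X$ classify a family $F$. Apply the lemma to $G=I\otimes F$. The multiplication $\mu:I\otimes F\to F$ corresponds to a map
\[
\sigma:Q\To\cO_T .
\]
The family $F_{T'}$ comes from $Y$ exactly when $\mu_{T'}=0$. Thus $\fM_Y\subset\fM_X$ is closed, and its ideal $\cJ$ satisfies
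\begin{equation}\label{eq:J}
\cJ\cdot\cO_T=\sigma(Q).
\end{equation}
By definition $D_{\fM_Y/\fM_X}=\Spec_{\fM_X}\bigl(\bigoplus_n\cJ^nt^{-n}\bigr)$.

\begin{prop}\label{prop:affine}
Push-forward by $q$ defines an affine morphism $\fM_D\to\fM_X\times\A$, which is an isomorphism over $\C^*$. Write $\fM_D=\Spec_{\fM_X}\mathcal A$. Then the pull-back $\mathcal A_T$ is a quotient of
\[
\Sym(Q)[t]\big/\bigl(tu-\sigma(u):u\in Q\bigr).
\]
\end{prop}
\begin{proof}
Let $T'$ be a scheme of finite type over $\A$, and put $\cR_{T'}=\cR\otimes_{\C[t]}\cO_{T'}$. Since $q$ is affine, $q_*$ identifies quasi-coherent sheaves on $D\times_{\A}T'$ with quasi-coherent $\cR_{T'}$-modules on $X\times T'$. This respects base change and flatness over $T'$.

A closed subscheme of $D\times_{\A}T'$ that is proper over $T'$ is finite over $X\times T'$. So a properly supported coherent sheaf has coherent push-forward. Conversely, if the push-forward $F'$ is coherent, the image of $\cR_{T'}$ in $\mathcal End(F')$ is a finite algebra, so the support is proper. Hence a $T'$-point of $T\times_{\fM_X}\fM_D$ is a map $T'\to T\times\A$ together with an extension of the module structure on $F_{T'}$ to $\cR_{T'}$. There is exactly one extension when $t$ is invertible.

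The algebra $\cR$ is generated over $\cO_X[t]$ by $It^{-1}$. An extension is therefore determined by the action
\[
\phi:I\otimes F_{T'}\To F_{T'}
\]
of $It^{-1}$. Maps $\phi$ are parametrized by $\Spec_T\Sym(Q)[t]$. Any such map defines an action of the tensor algebra $\bigoplus_kI^{\otimes k}[t]$ on $F_{T'}$. This action factors through $\cR$ exactly when $K\otimes F_{T'}\to F_{T'}$ vanishes for every coherent subsheaf $K$ of the kernel of $\bigoplus_kI^{\otimes k}[t]\to\cR$. By Lemma \ref{lem:hom} these conditions define a closed subscheme. One of them is $t\phi=\mu$, whose equations are $tu=\sigma(u)$.
\end{proof}

\begin{thm}[Theorem \ref{main1}(1)]\label{thm:stack}
There is a canonical isomorphism
\[
\mathcal A/(\mathrm{torsion})\cong\bigoplus_{n\in\mathbb Z}\cJ^nt^{-n}.
\]
The resulting closed immersion $\Psi$ is the unique morphism $D_{\fM_Y/\fM_X}\to\fM_D$ over $\fM_X\times\A$. It is an isomorphism precisely over the flat locus of $\fM_D\to\A$.
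\end{thm}
\begin{proof}
The torsion is the kernel of $\mathcal A\to\mathcal A[t^{-1}]=\cO_{\fM_X}[t^{\pm1}]$, so it is the ideal of the closure of $\fM_X\times\C^*$. We compute the image of this map on a smooth chart $T$. By Proposition \ref{prop:affine}, it is generated over $\cO_T[t]$ by the elements $\sigma(u)t^{-1}$. By \eqref{eq:J}, it is the Rees algebra of $\cJ$.

The Rees algebra is torsion free, so a homomorphism to it is determined after inverting $t$. This gives uniqueness. Finally, $\fM_D$ is flat over $\C^*$, and it is flat at a point over $0$ exactly when the torsion vanishes there.
\end{proof}

\section{Passage to moduli spaces}\label{sec:coarse}
In this section we descend Theorem \ref{thm:stack} to moduli spaces. Fix a Hilbert polynomial. By Simpson's construction \cite[I, Section 1]{Sim94}, each semistable stack has the form $[W/\mathrm{GL}_N]$ and its moduli space is the good quotient of $W$. For $D$, one applies the construction to $\operatorname{Bl}_{Y\times0}(X\times\A)$ and keeps the sheaves supported in $D$.

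Let $p:\fM_X^{ss}\to\cM_X$ be the quotient map. The functor $p_*$ takes invariants, so it is exact on quasi-coherent sheaves. Put
\[
J_n:=p_*(\cJ^n)\subset\cO_{\cM_X}.
\]
Then $J_1$ is the ideal of $\cM_Y$.

\begin{thm}[Theorem \ref{main1}(2)]\label{thm:coarse}
The sheaves with semistable push-forward to $X$ form an open subscheme $\cM_D^\circ\subset\cM_D$. The morphism $\Psi$ induces a closed immersion
\[
\Spec_{\cM_X}\Bigl(\bigoplus_{n\in\mathbb Z}J_nt^{-n}\Bigr)\To\cM_D^\circ
\]
whose ideal is the torsion of the structure sheaf. Over the stable locus of $\cM_X$ we have $J_n=J_1^n$, so there the source is $D_{\cM_Y/\cM_X}$.
\end{thm}
\begin{proof}
The functor $q_*$ is exact and preserves Hilbert polynomials. So $G$ is semistable whenever $q_*G$ is. If $G$ is semistable with Jordan--H\"older factors $G_j$, then $q_*G$ is an iterated extension of the $q_*G_j$, which all have the same reduced Hilbert polynomial. It is semistable if and only if they all are. Thus the preimage $\fM_D^\circ$ of $\fM^{ss}_X$ is an open union of S-equivalence classes in $\fM_D^{ss}$. Its moduli space is an open subscheme $\cM_D^\circ\subset\cM_D$.

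Since $\fM_D^\circ$ is affine over $\fM_X^{ss}$, we have $\cM_D^\circ=\Spec_{\cM_X}p_*\mathcal A$ by \cite[Lemma 4.14]{Alp}. Now apply $p_*$ to Theorem \ref{thm:stack}. It is exact and commutes with taking torsion, which gives the closed immersion and its ideal. Over the stable locus $p$ is a $\mathbb G_m$-gerbe \cite[Corollary 4.3.5]{HL}. There $\cJ=p^*J_1$, and hence $J_n=J_1^n$.
\end{proof}

The family constructed in \cite{Zhao} pushes forward to the pull-back of the universal sheaf \cite[Remark 2.1]{Zhao}. By the uniqueness in Theorem \ref{thm:stack}, the morphism just obtained is \eqref{eq:zhao}. Fixing numerical classes as in \cite{Zhao} only restricts to open subschemes. Theorem \ref{main1}(2) follows.

\begin{rmk}
The ideals $J_n$ cannot be replaced by $J_1^n$ at strictly semistable points. Take sheaves of length two on $X=\mathbb P^1$, with $Y=\{0\}$. Near $\cM_Y$, the elementary symmetric functions $e_1,e_2$ are coordinates on $\cM_X$. Then $\cM_D$ has coordinates $t,e_1/t,e_2/t^2$, whereas $D_{\cM_Y/\cM_X}$ has coordinates $t,e_1/t,e_2/t$. So the identification over $\C^*$ does not extend to a morphism $D_{\cM_Y/\cM_X}\to\cM_D$.
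\end{rmk}

\section{Lagrangian subvarieties}\label{sec:lag}
In this section we deduce Theorem \ref{main2} from the key Proposition \ref{prop:key}, which is proved in Sections \ref{sec:quant} and \ref{sec:ob}. From now on $X$ is smooth with a closed nondegenerate holomorphic $2$-form, and $Y$ is a smooth connected Lagrangian.

The map $f\mapsto\{f,-\}|_Y$ identifies $I/I^2$ with $T_Y$. The special fibre of $D$ is then $T^*Y$. As in Proposition \ref{prop:affine}, the special fibre of $\fM_D$ is the stack of Higgs sheaves $(E,\theta)$, where $\theta:E\to E\otimes\Omega_Y$ and $\theta\wedge\theta=0$.

\begin{lemma}\label{lem:JH}
Let $c$ be a rational divisor class. Let $(E,\theta)$ be a slope semistable torsion-free Higgs sheaf with $\ch(E)$ numerically equivalent to $re^c$. Then it is an iterated extension of slope stable Higgs bundles $E_j$ with $\ch(E_j)=r_je^c$.
\end{lemma}
\begin{proof}
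By \cite[Lemma 2.1]{BG} there is a finite flat cover $f:Y'\to Y$, with $Y'$ smooth and projective, such that $f^*c=c_1(L)$ for a line bundle $L$. The Higgs sheaf $E'=f^*E\otimes L^{-1}$ is torsion free and has the Hilbert polynomial of $\cO_{Y'}^{\oplus r}$. It is slope semistable by the Galois descent argument of \cite[Lemma 3.2.2]{HL}, since $\theta$-invariance of a saturated subsheaf is checked at the generic point. By \cite[Theorem 2]{Sim92}, a Higgs sheaf with these properties is an iterated extension of slope stable Higgs bundles with vanishing Chern classes.

We claim that every saturated Higgs subsheaf $F\subset E'$ of degree zero is a subbundle with vanishing Chern classes. Let $E'\to V$ be the last stable quotient, with kernel $E''$. By induction on the length, the claim holds for $F\cap E''\subset E''$. Then $F/(F\cap E'')$ is saturated in the bundle $E'/(F\cap E'')$, so it is reflexive. It is also a degree zero Higgs subsheaf of $V$, so it equals $0$ or $V$. This proves the claim.

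Apply the claim to the pull-back of a slope Jordan--H\"older filtration of $E$ with torsion-free quotients. The lemma follows because $f$ is faithfully flat and $f^*$ is injective on rational cohomology.
\end{proof}

In particular, a polystable point of $\cM_\Dol(r,c)$ is a direct sum of slope stable Higgs bundles with Chern characters $r_je^c$.

\begin{prop}\label{prop:key}
Let $c$ be admissible, and let $(E,\theta)$ be polystable with $\ch(E)=re^c$. There is a smooth morphism from a scheme $S_0$ to the special fibre of $\fM_D$, with image containing $(E,\theta)$, which extends to a compatible system of morphisms
\[
S_0\times\Spec\C[t]/(t^n)\To\fM_D\qquad(n\geq1)
\]
over $\A$.
\end{prop}

The next lemma will be used for both parameters $t$ and $\lambda$.

\begin{lemma}\label{lem:product}
Let $\mathfrak Z$ be an algebraic stack locally of finite type over $\Spec\C[u]$, and let $W\to\mathfrak Z$ be a smooth morphism from a scheme. Let $w$ be a closed point of $W_0=\{u=0\}$, and put $A=\widehat\cO_{W_0,w}$. Then any extension of $\Spf A\to\mathfrak Z$ to a morphism $\Spf A[[u]]\to\mathfrak Z$ over $\C[u]$ is induced by a $\C[[u]]$-algebra isomorphism $\widehat\cO_{W,w}\cong A[[u]]$.
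\end{lemma}
\begin{proof}
The pull-back of $W$ to $\Spf A[[u]]$ is smooth, so its tautological section over $u=0$ extends. This gives a map $\widehat\cO_{W,w}\to A[[u]]$ which is the identity modulo $u$. It is surjective by completeness. Since $u$ is a nonzerodivisor on $A[[u]]$, the kernel $K$ satisfies $K=uK$. Hence $K=0$.
\end{proof}

\begin{thm}[Theorem \ref{main2}]\label{thm:lag}
For admissible $c$, both $\fM_D(r,c)$ and $\cM_D(r,c)$ are flat over $\A$, and $\Psi$ is an isomorphism over $\fM_D(r,c)$. Every affine open subset of $\cM_D(r,c)$ carries a vector field $\delta$ with $\delta(t)=1$. Consequently $\cM_D(r,c)\to\A$ is analytically locally a product.
\end{thm}
\begin{proof}
Write $\fM_D(r,c)=[W/G]$ with $G=\mathrm{GL}_N$, as in Section \ref{sec:coarse}. Let $W'\subset W$ be the set of points near which $W$ is flat over $\A$ and has a vector field $\delta$ with $\delta(t)=1$. It is open and $G$-invariant.

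Let $w\in W_0$ be a polystable point and $A=\widehat\cO_{W_0,w}$. By smoothness, $\Spf A\to\fM_D$ factors through the scheme $S_0$ of Proposition \ref{prop:key}. It therefore extends to $\Spf A[[t]]$, and Lemma \ref{lem:product} gives $\widehat\cO_{W,w}\cong A[[t]]$. So $W$ is flat at $w$. Moreover, the map of coherent sheaves
\begin{equation}\label{eq:der}
\mathcal Hom(\Omega_W,\cO_W)\To\cO_W,\qquad\delta\longmapsto\delta(t),
\end{equation}
is surjective after completion at $w$, hence near $w$. Thus $w\in W'$. Over $t_0\ne0$ the stack is a product, so the same argument with $u=t-t_0$ applies to every closed point. The closed invariant set $W\setminus W'$ now contains no closed orbit, so it is empty.

This proves flatness of the stack, and Theorem \ref{thm:stack} gives the statement on $\Psi$. An affine open subset of $\cM_D(r,c)$ is $\Spec R^G$ for an invariant affine open subset $\Spec R\subset W$. The subring $R^G\subset R$ is flat over $\C[t]$. On sections over $\Spec R$, the map \eqref{eq:der} is a surjection of rational $G$-modules. As $G$ is reductive, there is an invariant $\delta$ with $\delta(t)=1$, and it preserves $R^G$. Its holomorphic flow gives the local product structure.
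\end{proof}

The last sentence of Theorem \ref{main2} follows from Theorem \ref{main1}(2).

\begin{prop}[Corollary \ref{maincor}]\label{prop:top}
For admissible $c$, each analytic germ of $\cM_\Dol(r,c)$ is isomorphic to a germ of $\cM_X$. Moreover, $\cM_\Dol(r,c)$ is homeomorphic to an open subset of $\cM_X$.
\end{prop}
\begin{proof}
The first statement follows from the local product structure.

For the second, glue the real vector fields $\delta+\bar\delta$ from Theorem \ref{thm:lag} by a smooth partition of unity. The result $v$ satisfies $v(t)=1$. Embed $\cM_D(r,c)$ locally in an affine space, with equations $f_i$. Then $v$ extends to a smooth vector field with $v(f_i)=\sum_jc_{ij}f_j$ for smooth functions $c_{ij}$. Its flow thus preserves the zero set. We obtain a local flow on $\cM_D(r,c)$ which, in time $s$, takes the fibre over $0$ to the fibre over $s$.

Let $a_k\in H^0(\Sym^k\Omega_Y)$ be the coefficients of the characteristic polynomial of $\theta$, and put $\nu=\sum_k\|a_k\|^{1/k}$. The Hitchin map is proper \cite[II, Theorem 6.11]{Sim94}, so $\{\nu\le1\}$ is compact. For small $s\neq0$, the flow therefore maps $\{\nu<1\}$ homeomorphically onto an open subset of the fibre $\cM_X$. Finally, $\theta\mapsto\theta/(1+\nu)$ is a homeomorphism $\cM_\Dol(r,c)\to\{\nu<1\}$.
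\end{proof}

If $c=c_1(L)$, tensoring by $L^{-1}$ identifies $\cM_\Dol(r,c)$ with $\cM_\Dol(r,0)$. The latter is homeomorphic to the character variety \cite[II, Theorem 7.18]{Sim94}. This completes the proof of Corollary \ref{maincor}.

We now return to the example of the introduction. Give $X=S\times S$ a polarization $H\boxtimes H$. On $Y=C\times C$, with diagonal $\Delta$ and a point $o\in C$, consider
\[
L=\cO_Y(\Delta-C\times o-o\times C).
\]
It has degree zero on both factors, and $\chi(L)=-1$.

\begin{prop}\label{prop:ex}
For general $L_1\in\Pic^{c_1(L)}(Y)$ and $\theta\in H^0(\Omega_Y)$, the polystable Higgs bundles $(L_1,\theta)$ and $(L_1,\theta)\oplus(L_1^{-1},0)$ lie outside the image of $\Psi$.
\end{prop}
\begin{proof}
Let $V\subset\mathbb P^1$ be an affine open set over which the fibres $C_a$ are smooth and include $C$. Consider a sheaf in a small Zariski neighbourhood of $L$ in $\cM_X$. It is stable, supported over $V\times V$, and locally generated by one element. Functions on $V\times V$ act on it by scalars, so it lives on a single fibre $C_a\times C_b$. It is therefore a line bundle on that fibre.

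The Euler characteristics of its twists by $H^m\boxtimes H^n$ agree with those of $L$. So it has degree zero on both factors and $\chi=-1$. This forces $C_a$ and $C_b$ to be isogenous, since otherwise the two factors span the N\'eron--Severi group. For each $a$ only countably many $b$ qualify. The constructible set of pairs $(a,b)$ that occur thus has dimension at most one, and $\dim\cM_X\le3$ near $L$.

The normal cone of $\cM_Y$ then has dimension at most $3$ over this neighbourhood. But $\Pic^{c_1(L)}(Y)\times H^0(\Omega_Y)$ is irreducible of dimension $4$. So the closed image of $\Psi$ misses its general point $(L_1,\theta)$, and $t$ is nilpotent on $\fM_D$ near that point.

For $\theta\ne0$, the two summands of $(L_1,\theta)\oplus(L_1^{-1},0)$ have disjoint supports in $T^*Y$. Every deformation of the sum over a complete local ring splits accordingly. Hence $t$ is nilpotent near this point too.
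\end{proof}

\section{Quantized gluing data}\label{sec:quant}
In this section we describe the infinitesimal neighbourhoods of $T^*Y$ in $D$ by Hamiltonian gluing maps, and lift those maps to differential operators. Fix $M$ and $\kappa$ as in \eqref{eq:adm}, and put $M_Y=M|_Y$. Fix also a finite affine open cover $\{U_i\}$ of $Y$.

Write $\cP_k=\Sym^kT_Y$, $\cP=\bigoplus\cP_k$ and $\widehat\cP=\prod\cP_k$. Let $\widehat\cO$ be the completion of $\cO_X$ along $Y$. Its associated graded Poisson algebra is $\cP$, with $\{\xi,f\}=\xi(f)$ and $\{\xi,\xi'\}=[\xi,\xi']$ for vector fields $\xi,\xi'$.

Let $\mathfrak h_k$ be the sheaf of pairs $(H,\nabla)$, where $H\in\cP_{k+1}$ and $\nabla$ is a degree $k$ endomorphism of $\cP\otimes M_Y$ satisfying
\[
\nabla(fm)=\{H,f\}m+f\nabla(m)\qquad(f\in\cP).
\]
Then $\mathfrak h=\prod_{k\geq1}\mathfrak h_k$ is a sheaf of pronilpotent Lie algebras. The following is a formal version of the Darboux--Weinstein theorem.

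\begin{lemma}\label{lem:darboux}
The pair $(\widehat\cO,M)$ is obtained by gluing the pairs $(\widehat\cP,\widehat\cP\otimes M_Y)|_{U_i}$ along a cocycle $h_{ij}\in\exp\mathfrak h(U_{ij})$.
\end{lemma}
\begin{proof}
Since $U_i$ is smooth and affine, there is a filtered algebra isomorphism $\widehat\cO|_{U_i}\cong\widehat\cP|_{U_i}$ which is the identity on the associated graded. Decompose the symplectic form into closed forms $\omega_k$ of weight $k$ for the grading. As $Y$ is Lagrangian, $\omega_0=0$. The form $\omega_1$ is the symplectic form of $T^*U_i$.

Let $e$ be the Euler vector field, so that $\omega_k=d(\iota_e\omega_k)/k$. Suppose $k\geq2$ and $\omega_2=\dots=\omega_{k-1}=0$. The vector field $v$ defined by $\iota_v\omega_1=-\iota_e\omega_k/k$ has weight $k-1$. Applying $\exp(v)$ removes $\omega_k$ and leaves the lower terms unchanged. These corrections converge to a Poisson isomorphism. Since $U_i$ is affine, we can also identify $M|_{U_i}$ with $\widehat\cP\otimes M_Y$, compatibly with restriction to $Y$.

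The transition maps are Poisson automorphisms of the pair, trivial on the associated graded. Their logarithms are sums of derivations of weights $k\geq1$. If $v$ is a symplectic vector field of weight $k$, then $\iota_v\omega_1$ is closed of weight $k+1$, hence exact. So $v=\{H,-\}$ for a unique $H\in\cP_{k+1}$, and the logarithms lie in $\mathfrak h$.
\end{proof}

We have $\cR/t^n=\bigoplus_l(I^l/I^{l+n})t^{-l}$. The $i$-th chart identifies this algebra with $\cP[t]/t^n$ over $U_i$, by sending $ft^{-l}$ to $ft^{d-l}$ for $f\in\cP_d$. If $\log h_{ij}=\sum_k(H_{k},\nabla_{k})$ with $H_k\in\cP_{k+1}$, the transition map of $\cR/t^n$ on $U_{ij}$ is therefore
\begin{equation}\label{eq:glue}
\exp\Bigl(\sum_{k\geq1}t^k\{H_{k},-\}\Bigr).
\end{equation}

Let $\sD$ be the sheaf of twisted differential operators on $K_Y^{1/2}\otimes M_Y^\kappa$. It is defined although these roots need not exist, because conjugation by a rational power of a unit preserves algebraic differential operators. Let $\sD^{\le k}$ be the order filtration, and put
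\[
\sD_\lambda=\bigoplus_{k\geq0}\lambda^k\sD^{\le k}.
\]
Then $\sD_\lambda/\lambda=\cP$ and $\sD_\lambda[\lambda^{-1}]=\sD[\lambda^{\pm1}]$.

\begin{prop}\label{prop:glue}
There are sections $g_{ij}$ of $1+t\sD[\lambda^{\pm1}][[t]]$ over $U_{ij}$, with $g_{ii}=1$, such that:
\begin{enumerate}
\item conjugation $\Ad(g_{ij})$ is an automorphism of $\sD_\lambda[[t]]$ which reduces to \eqref{eq:glue} modulo $\lambda$;
\item $a_{ijk}:=g_{ij}g_{jk}g_{ik}^{-1}$ lies in $1+\lambda t\sD_\lambda[[t]]$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider
\[
\mathfrak g=\prod_{k\geq1}(\lambda t)^k\sD^{\le k+1},\qquad
\mathfrak n=\prod_{k\geq1}(\lambda t)^k\sD^{\le k-1}.
\]
Since $[\sD^{\le a},\sD^{\le b}]\subset\sD^{\le a+b-1}$, the sheaf $\mathfrak g$ is a pronilpotent Lie algebra and $\mathfrak n$ is an ideal. Also $\mathfrak n\subset\lambda t\sD_\lambda[[t]]$. If $P\in\sD^{\le k+1}$ has symbol $H$, then the commutator with $(\lambda t)^kP$ preserves $\sD_\lambda[[t]]$ and reduces to $t^k\{H,-\}$ modulo $\lambda$.

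We construct a Lie algebra map $\mathfrak h\to\mathfrak g/\mathfrak n$. A local frame $m$ of $M_Y$ identifies $\sD$ with the operators on $K_Y^{1/2}$. These have the transposition anti-involution $P\mapsto P^*$, which acts by $(-1)^k$ on symbols of order $k$. Its eigenspaces give a splitting
\[
\sD^{\le k+1}/\sD^{\le k-1}=\cP_{k+1}\oplus\cP_k .
\]
Because $P\mapsto-P^*$ is a Lie algebra automorphism, the commutator takes the form
\begin{equation}\label{eq:bracket}
[(H,b),(H',b')]=\bigl(\{H,H'\},\ \{H,b'\}-\{H',b\}\bigr).
\end{equation}
Replacing $m$ by $fm$ changes the identification by $P\mapsto f^{-\kappa}Pf^\kappa$. This adds $\kappa\{H,f\}/f$ to $b$.

For $(H,\nabla)\in\mathfrak h_k$, write $\nabla(m)=\beta m$ with $\beta\in\cP_k$. In the coordinates $(H,\beta)$, the bracket of $\mathfrak h$ is also given by \eqref{eq:bracket}. Replacing $m$ by $fm$ adds $\{H,f\}/f$ to $\beta$. Hence
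\[
(H,\nabla)\longmapsto(\lambda t)^k(H,\kappa\beta)
\]
is independent of the frame and respects brackets.

The image of $\log h_{ij}$ lifts to $\mathfrak g(U_{ij})$, since $U_{ij}$ is affine and each $\sD^{\le k-1}$ is coherent. Let $g_{ij}$ be the exponential of a lift, taking the zero lift when $i=j$. Then (1) holds. As $h_{ij}$ is a cocycle, $a_{ijk}$ lies in $\exp\mathfrak n$, which gives (2).
\end{proof}

\section{Obstruction classes}\label{sec:ob}
We now prove Proposition \ref{prop:key}. For a $\C[\lambda]$-algebra $B$, put $\sD_B=\sD_\lambda\otimes_{\C[\lambda]}B$. A \emph{family over $B$} is a sheaf $\cE$ of $\sD_B$-modules on $Y$ whose underlying $\cO_Y\otimes B$-module comes from a vector bundle on $Y\times\Spec B$. Locally on $Y$, it is a bundle with an integrable $\lambda$-connection.

Families form a stack $\mathfrak H$ over $\Spec\C[\lambda]$. It is algebraic and locally of finite type, because the module structures on a given bundle are represented by an affine scheme of finite type; see \cite[I, proof of Theorem 3.8]{Sim94}. Its fibre over $\lambda=0$ is the stack of Higgs bundles, which is open in the special fibre of $\fM_D$.

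The Spencer complex $\sD_B\otimes\wedge^\bullet T_Y\otimes\cE$ resolves $\cE$, since its associated graded for the order filtration is a Koszul complex. Locally on $Y$, its terms are summands of free modules of finite rank. So, in the category of all sheaves of $\sD_B$-modules,
\begin{equation}\label{eq:ext}
\Ext^2_{\sD_B}(\cE,\cE)=\mathbb H^2\bigl(Y,\mathcal End(\cE)\otimes\Omega_Y^\bullet\bigr).
\end{equation}
The de Rham complex on the right has $B$-linear differentials, and its terms are vector bundles on $Y\times\Spec B$. For noetherian $B$, its hypercohomology is thus computed by a perfect complex of $B$-modules, compatibly with base change. In particular \eqref{eq:ext} is finitely generated and commutes with localization. Its completion at a maximal ideal is the inverse limit of the corresponding groups over the Artinian quotients.

Let $(E,\theta)$ be as in Proposition \ref{prop:key}. Choose a smooth morphism $S=\Spec B\to\mathfrak H$, with $S$ of finite type, and a closed point $s\in S$ mapping to $(E,\theta)$. Let $\cE$ be the family over $B$, and put $S_0=\Spec B/\lambda$.

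\begin{lemma}\label{lem:torsion}
After shrinking $S$ around $s$, multiplication by $\lambda$ is injective on $\Ext^2_{\sD_B}(\cE,\cE)$.
\end{lemma}
\begin{proof}
It suffices to check this after completion at $s$.

\emph{Step 1: metrics.} Choose Hermitian metrics on $K_Y$ and $M_Y$. For local holomorphic frames $e_i$ of $K_Y^{1/2}\otimes M_Y^\kappa$, put $\beta_i=\partial\log|e_i|^2$. The curvature $\eta=\bar\partial\beta_i$ is a global $(1,1)$-form.

By Lemma \ref{lem:JH}, $E$ is a sum of slope stable Higgs bundles $E_j$ with $\ch(E_j)=r_je^c$. Their discriminants vanish. By \cite[Theorem 1, Proposition 3.4]{Sim88}, each $E_j$ then has a metric $h$ for which $\sd'+\sd''$ is projectively flat, where
\[
\sd'=\partial_h+\theta^*,\qquad\sd''=\bar\partial+\theta .
\]
The scalar $2$-form giving its curvature is $1/r_j$ times the curvature of $\det E_j$, so it is cohomologous to $\eta$. By the $\partial\bar\partial$-lemma, we can rescale $h$ conformally to make it equal to $\eta$. On $E$ we then have
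\[
\sd'^2=\sd''^2=0,\qquad\sd'\sd''+\sd''\sd'=\eta .
\]
So $\mathcal End(E)$ is a harmonic bundle. Let $\mathfrak a^\bullet$ be the algebra of smooth forms with values in it. By \cite[Lemmas 2.1, 2.2]{Sim92}:
\begin{itemize}
\item[(a)] an element of $\mathfrak a^\bullet$ which is $\sd'$-exact and $\sd''$-closed is $\sd'\sd''$-exact;
\item[(b)] the inclusion $(\ker\sd',\sd'')\subset(\mathfrak a^\bullet,\sd'')$ is a quasi-isomorphism.
\end{itemize}

\emph{Step 2: choice of gauge.} Let $A=\widehat\cO_{S_0,s}$, with maximal ideal $\mathfrak m$, and put $A_k=A/\mathfrak m^k$. In compatible smooth trivializations, the family of Higgs bundles over $\Spf A$ is given by $\sd''+\alpha$, where
\[
\alpha\in\varprojlim_k\mathfrak a^1\otimes\mathfrak m/\mathfrak m^k,\qquad\sd''\alpha+\alpha\wedge\alpha=0 .
\]
We arrange that $\sd'\alpha=0$. Suppose this holds modulo $\mathfrak m^k$. Then $\sd''\sd'\alpha=\sd'(\alpha\wedge\alpha)$ vanishes modulo $\mathfrak m^{k+1}$. By (a), $\sd'\alpha\equiv\sd'\sd''u$ modulo $\mathfrak m^{k+1}$ for some $u\in\mathfrak a^0\otimes\mathfrak m^k$. Conjugation by $e^u$ replaces $\alpha$ by $\alpha-\sd''u$ modulo $\mathfrak m^{k+1}$, which gains one order. The product of these gauge transformations converges.

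\emph{Step 3: extension in $\lambda$.} The operator $\sd_\lambda=\sd''+\lambda\sd'+\alpha$ obeys the Leibniz rule for $\bar\partial+\lambda\partial$, and now $\sd_\lambda^2=\lambda\eta$. Hence $(\sd_\lambda-\lambda\beta_i)^2=0$. Over $R_k=A_k[\lambda]/\lambda^k$, the $(0,1)$-part of $\sd_\lambda$ is therefore a holomorphic structure. The $(1,0)$-parts of the operators $\sd_\lambda-\lambda\beta_i$ are holomorphic integrable $\lambda$-connections $\nabla_i$, with $\nabla_j-\nabla_i=-\lambda\,d\log(e_j/e_i)$. These are exactly the data of a $\sD_{R_k}$-module.

By GAGA we obtain a morphism $\Spf A[[\lambda]]\to\mathfrak H$ extending the given one on $\Spf A$. By Lemma \ref{lem:product}, there is an isomorphism $\widehat\cO_{S,s}\cong A[[\lambda]]$ under which $\cE$ is given by $\sd_\lambda$.

\emph{Step 4: cohomology.} By the Dolbeault resolution, the group \eqref{eq:ext} over $R_k$ is $H^2$ of
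\[
\bigl(\mathfrak a^\bullet\otimes R_k,\ \sd''+\lambda\sd'+[\alpha,-]\bigr).
\]
As $\sd'\alpha=0$, this complex contains the subcomplex
\[
\bigl(\ker\sd'\otimes A_k,\ \sd''+[\alpha,-]\bigr)\otimes_\C\C[\lambda]/\lambda^k .
\]
Filter both by powers of the maximal ideal of $R_k$. By (b), the inclusion is a quasi-isomorphism. So the groups in question are $N_k\otimes_\C\C[\lambda]/\lambda^k$, for an inverse system of vector spaces $N_k$. Their limit is $(\varprojlim N_k)[[\lambda]]$, on which $\lambda$ is injective.
\end{proof}

We shrink $S$ as in the lemma. Next we deform the category of $\sD_B$-modules using Proposition \ref{prop:glue}. A \emph{twisted module} $\cF$ consists of sheaves $\cF_i$ of $\sD_B[t]$-modules on $U_i$, killed by some power of $t$, and $B[t]$-linear isomorphisms $\gamma_{ij}:\cF_j\to\cF_i$ on $U_{ij}$, such that
\[
\gamma_{ij}(Pe)=\Ad(g_{ij})(P)\,\gamma_{ij}(e),\qquad
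\gamma_{ij}\gamma_{jk}=a_{ijk}\gamma_{ik}.
\]
Twisted modules form an abelian category. Those killed by $t$ are ordinary sheaves of $\sD_B$-modules on $Y$.

An \emph{$n$-lift} of $\cE$ is a twisted module $\cF$, killed by $t^n$ and flat over $\C[t]/t^n$, with an isomorphism $\cF/t\cF\cong\cE$. The usual obstruction theory for modules \cite[IV.3.1]{Ill} carries over to this setting. We include the argument.

\begin{lemma}\label{lem:ob}
An $n$-lift $\cF$ has a class $\ob(\cF)\in\Ext^2_{\sD_B}(\cE,\cE)$ which vanishes if and only if $\cF$ extends to an $(n+1)$-lift. This class is compatible with localization of $B$.
\end{lemma}
\begin{proof}
We first show that a twisted module $\cF'$ killed by $t^{n+1}$ is a quotient of one that is flat over $\C[t]/t^{n+1}$. For $U\subset U_l$ open, take on each $U_i$ the extension by zero of $\sD_B[t]/t^{n+1}$ from $U\cap U_i$. The maps $P\mapsto\Ad(g_{ij})(P)a_{ijl}$ make these sheaves into a flat twisted module, because
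\[
\Ad(g_{ij})(a_{jkl})\,a_{ijl}=a_{ijk}a_{ikl}.
\]
A section $e\in\cF'_l(U)$ defines a morphism from this module to $\cF'$, by $P\mapsto P\gamma_{il}(e)$. The direct sum over all $(l,U,e)$ surjects onto $\cF'$.

Choose a surjection $\cG\to\cF$ with $\cG$ flat over $\C[t]/t^{n+1}$, and let $\cK\supset t^n\cG$ be its kernel. The flatness assumptions give $\cK\cap t\cG=t^n\cG+t\cK$. They also show that $t^ng\in t\cK$ exactly when $g$ maps to zero in $\cE$. We get an exact sequence of $\sD_B$-modules
\begin{equation}\label{eq:yoneda}
0\To\cE\xrightarrow{\ t^n\ }\cK/t\cK\To\cG/t\cG\To\cE\To0 .
\end{equation}
Let $\ob(\cF)$ be its Yoneda class. Comparing two choices of $\cG$ with their direct sum shows that it is well defined. The construction commutes with localization. If an $(n+1)$-lift extending $\cF$ exists, take it as $\cG$. The middle arrow of \eqref{eq:yoneda} is then zero, and so is the class.

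Conversely, suppose $\ob(\cF)=0$. Put $\cK_0=\ker(\cG/t\cG\to\cE)$. By the long exact sequence of $\Ext$ groups, the extension
\begin{equation}\label{eq:one}
0\To\cE\To\cK/t\cK\To\cK_0\To0
\end{equation}
is the restriction of an extension $\mathcal N$ of $\cG/t\cG$ by $\cE$. Replace $\cG$ by a flat twisted module surjecting onto $\cG\times_{\cG/t\cG}\mathcal N$. This replaces \eqref{eq:one} by a pull-back, which splits. Let $\rho:\cK\to\cE$ be induced by a retraction, and put $\cF'=\cG/\ker\rho$. Then $\cF'/t^n\cF'=\cF$, and $t^n:\cF'/t\cF'\to t^n\cF'$ is an isomorphism. So $\cF'$ is an $(n+1)$-lift.
\end{proof}

\begin{lemma}\label{lem:generic}
Over $B'=B[\lambda^{-1}]$, every $n$-lift of $\cE'=\cE\otimes_BB'$ extends to an $(n+1)$-lift.
\end{lemma}
\begin{proof}
When $\lambda$ is invertible, $g_{ij}$ itself acts on $\cF_i$. The maps $g_{ij}^{-1}\gamma_{ij}$ are $\sD_{B'}[t]$-linear, and
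\[
(g_{ij}^{-1}\gamma_{ij})(g_{jk}^{-1}\gamma_{jk})=g_{jk}^{-1}g_{ij}^{-1}a_{ijk}\gamma_{ik}=g_{ik}^{-1}\gamma_{ik}.
\]
So twisted modules over $B'$ are equivalent to ordinary ones. Under this equivalence, an $n$-lift is a family over $B'[t]/t^n$ deforming $\cE'$. Indeed it is quasi-coherent, being an iterated extension of copies of $\cE'$, and locally free by the local criterion of flatness.

The morphism $\Spec B'\to\mathfrak H$ is smooth. Our family is therefore the pull-back of $\cE'$ along a $\C[\lambda]$-algebra map $B'\to B'[t]/t^n$ which is the identity modulo $t$. Extend this map $t$-linearly and take its logarithm. This writes it as $\exp\bigl(\sum_{k=1}^{n-1}t^k\delta_k\bigr)$ for $\C[\lambda]$-derivations $\delta_k$ of $B'$. The same formula defines an algebra map $B'\to B'[t]/t^{n+1}$. The pull-back of $\cE'$ along it is the required extension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
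Let $\cF$ be an $n$-lift of $\cE$. By Lemmas \ref{lem:ob} and \ref{lem:generic}, $\ob(\cF)$ vanishes after inverting $\lambda$. By Lemma \ref{lem:torsion}, it is zero. Starting from $\cE$, we thus obtain a compatible system of $n$-lifts for all $n$.

The $t$-adic graded pieces of these lifts are copies of $\cE$, which is flat over $B$. Tensoring with $B_0=B/\lambda$ therefore gives $n$-lifts of the family of Higgs bundles $\cE_0=\cE/\lambda\cE$. Modulo $\lambda$, Proposition \ref{prop:glue} says that $a_{ijk}=1$ and that $\Ad(g_{ij})$ is the transition map \eqref{eq:glue}. So each of these lifts is a sheaf of $(\cR/t^n)\otimes B_0$-modules.

As an iterated extension of copies of $\cE_0$, such a sheaf is coherent on $X\times S_0$. It is flat over $B_0[t]/t^n$ by the local criterion. By the description of $\fM_D$ in the proof of Proposition \ref{prop:affine}, we obtain compatible morphisms $S_0\times\Spec\C[t]/(t^n)\to\fM_D$. For $n=1$ this is the fibre of $S\to\mathfrak H$ over $\lambda=0$. It is smooth over the special fibre of $\fM_D$, and its image contains $(E,\theta)$.
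\end{proof}

\end{document}
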